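\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Cartan--Hadamard problem for thermostats]{The Cartan--Hadamard problem for thermostats and affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed manifolds of dimension two or three carry a thermostat, or a complete affine connection, without conjugate points. Among surfaces, exactly the sphere and the projective plane are excluded. In dimension three nothing is excluded: every closed $3$-manifold has a Weyl connection of nonpositive sectional curvature. Closed simply connected manifolds with a complete connection without conjugate points exist in every dimension $n\ge 3$.
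\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

We consider second order equations
\begin{equation}\label{main}
\nabla_{\dot\gamma}\dot\gamma=f(\gamma,\dot\gamma),\qquad |\dot\gamma|=1,
\end{equation}
under the following assumptions.

\medskip\noindent
{\bf (A1)} $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$, with Levi-Civita connection $\nabla$ and unit sphere bundle $\pi:SM\to M$.

\medskip\noindent
{\bf (A2)} The force $f$ is smooth on $SM$, and $f(x,v)\in T_xM$ is orthogonal to $v$.

\medskip\noindent
Such an equation is called a {\it thermostat}. It generates a flow $\varphi_t$ on $SM$, and we call its solutions {\it orbits}. Examples are geodesic flows, magnetic flows, and the {\it Gaussian thermostats}
\begin{equation}\label{gaussian}
f(x,v)=E(x)-g(E(x),v)v,
\end{equation}
where $E$ is a vector field. The geodesics of any affine connection, parametrized by arc length, also form a thermostat.

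\begin{definition}
The exponential map of \eqref{main} at $x$ is $\exp_x(tv)=\pi\varphi_t(v)$, for $t\ge0$ and $v\in S_xM$. The thermostat has {\it no conjugate points} if $\exp_x$ has no critical point in $T_xM\setminus\{0\}$, for every $x$.
\end{definition}

When $f=0$, the Cartan--Hadamard theorem says that the absence of conjugate points makes $\exp_x$ a covering map. The universal cover $\tilde M$ is then $\R^n$, and in particular $M$ is not simply connected. The question we address is whether these topological restrictions persist for general $f$.

The Riemannian proof rests on the Gauss lemma, which has no analogue for \eqref{main}. For Hamiltonian systems a substitute is available above Ma\~n\'e's critical value \cite{CIPP}. For thermostats on surfaces, earlier work \cite{AD,EM} follows the integral method of Hopf \cite{Hopf}; as Remark \ref{hopf_remark} explains, this excludes the sphere only for special forces. In higher dimensions, Wojtkowski \cite{W1,W2} identified the orbits of \eqref{gaussian} with the geodesics of a Weyl connection, and showed that the curvature of this connection governs their Jacobi fields. Every product $S^1\times B$ has Weyl connections of nonpositive curvature (see \cite{TW}), so $M$ need not be aspherical when $n\ge3$. These products have infinite fundamental group. To our knowledge it has remained open in every dimension, including $n=2$, whether a closed simply connected manifold can carry a thermostat or an affine connection without conjugate points.

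The answer is no for $n=2$ and yes for all $n\ge3$. We begin with surfaces.

\begin{theorem}\label{surface_theorem}
Let {\rm (A1)} and {\rm (A2)} hold with $n=2$. The thermostat has no conjugate points if and only if the exponential maps of its lift to $\tilde M$ are all injective. In that case $\tilde M$ is diffeomorphic to $\R^2$, and every orbit in $\tilde M$ is an integral curve of a locally Lipschitz unit vector field on $\tilde M$ whose integral curves are all orbits.

In particular, every thermostat and every affine connection on $S^2$ or $\R P^2$ has conjugate points.
\end{theorem}

\begin{remark}\label{hopf_remark}
On an oriented surface we can write $f=\lambda\, iv$, where $i$ is rotation by $\pi/2$. If there are no conjugate points, Hopf's method gives
\[
4\pi^2\chi(M)+\int_{SM}\big(\lambda^2-(V\lambda)^2\big)\le0,
\]
with $V$ the derivative along the fibers. This rules out the sphere when $\lambda$ has fiberwise Fourier degree at most one, as for magnetic flows and Gaussian thermostats. For affine connections $\lambda$ has degree three, and the integral can be arbitrarily negative. We also note that ``injective'' cannot be improved to ``bijective'' in Theorem \ref{surface_theorem}; see Example 1 in Section \ref{applications_section}.
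\end{remark}

For $n\ge3$ the conclusion fails even under a curvature hypothesis. The sectional curvature of the Weyl connection determined by $(g,E)$ is
\begin{equation}\label{weyl_curvature}
\hat K(\Pi)=K(\Pi)-|E^\perp|^2-\dv_\Pi E .
\end{equation}
Here $K$ is the sectional curvature of $g$, $E^\perp$ is the component of $E$ orthogonal to the plane $\Pi$, and $\dv_\Pi E=\sum_{j=1}^2g(\nabla_{Y_j}E,Y_j)$ for an orthonormal basis $Y_1,Y_2$ of $\Pi$.

\begin{theorem}\label{weyl_theorem}
Let $n\ge3$, and let $M$ be obtained by Dehn filling all cusps of a complete hyperbolic $n$-manifold of finite volume whose cusp sections are tori. Then $M$ has a metric $g$ and a vector field $E$ with $\hat K\le0$. The Gaussian thermostat \eqref{gaussian} has no conjugate points, and its orbits are the unit speed geodesics of a complete torsion-free connection.

This applies to every closed connected $3$-manifold, and to $S^4$.
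\end{theorem}

A second construction is available in all dimensions.

\begin{theorem}\label{killing_theorem}
Every closed Riemannian manifold with a nowhere vanishing Killing field has a complete torsion-free connection without conjugate points. This applies to every odd-dimensional sphere, and to $S^3\times B$ for every closed manifold $B$.
\end{theorem}

\begin{corollary}\label{classification}
{\rm (i)} A closed connected manifold of dimension two or three carries a thermostat without conjugate points if and only if it is neither $S^2$ nor $\R P^2$. The same holds for complete torsion-free connections.

{\rm (ii)} For $n\ge2$, a closed simply connected $n$-manifold with a thermostat without conjugate points exists if and only if $n\ge3$. The same holds for complete torsion-free connections.
\end{corollary}

\begin{remark}
We do not obtain a classification in dimensions $n\ge4$. For example, we do not know whether the spheres $S^6,S^8,\dots$ carry thermostats without conjugate points.
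\end{remark}

{\it Plan of the paper.} Section \ref{ODEsection} collects the facts we need about the linearized equation. In Section \ref{surfaces_section} we integrate its nonoscillatory directions to invariant surfaces in $SM$, and in Section \ref{application_section} we use these to prove Theorem \ref{surface_theorem}. Theorems \ref{weyl_theorem} and \ref{killing_theorem} are proved in Sections \ref{weyl_section} and \ref{killing_section}. Section \ref{applications_section} contains three examples and the proof of Corollary \ref{classification}.

\section{ODE Preliminaries}\label{ODEsection}

We first record the relation between connections and thermostats. The geodesics of any affine connection satisfy $\nabla_{\dot\gamma}\dot\gamma=\mathcal B(\dot\gamma,\dot\gamma)$ for a symmetric tensor $\mathcal B$. Its conjugate points are the critical points of its exponential maps.

\begin{lemma}\label{connection_lemma}
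Set $h(v)=g(\mathcal B(v,v),v)$ and $f=\mathcal B(v,v)-h(v)v$ for $v\in SM$. The connection has conjugate points if and only if the thermostat with force $f$ does. If $h\equiv0$, then $\nabla-\mathcal B$ is a complete torsion-free connection whose unit speed geodesics are the orbits.
\end{lemma}

\begin{proof}
Let $\gamma$ be the orbit with initial velocity $v\in S_xM$, and solve
\[
\ddot\tau=-h(\dot\gamma)\dot\tau,\qquad \tau(0)=0,\quad\dot\tau(0)=1 .
\]
Then $\dot\tau>0$, and $\gamma\circ\tau^{-1}$ is a geodesic of the connection. It has infinite length in both directions, so it is maximal. Thus $tv\mapsto\tau(t,v)v$ is a diffeomorphism from $T_xM\setminus\{0\}$ onto the punctured domain of the exponential map of the connection, and it intertwines the two exponential maps. If $h\equiv0$, then $\tau=t$.
\end{proof}

From here through Section \ref{application_section} we take $n=2$. Passing to a double cover if necessary, we assume that $M$ is oriented, and we write $f=\lambda\,iv$. Let $X$ and $H$ be the horizontal vector fields on $SM$ that project to $v$ and $iv$, and let $V$ generate the rotation of the fibers. They satisfy
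\[
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=KV .
\]
The flow $\varphi_t$ is generated by $F=X+\lambda V$. With $q=V\lambda$ and $\kappa=K-H\lambda+\lambda^2$, we find
\[
[F,V]=-H-qV,\qquad [F,H]=-\lambda F+\kappa V .
\]
A vector $\xi F+yH+zV$ transported by $d\varphi_t$ therefore obeys
\begin{equation}\label{jacobi}
\dot\xi=\lambda y,\qquad z=\dot y,\qquad \ddot y-q\dot y+\kappa y=0 .
\end{equation}

Let $y_1,y_2$ be the solutions along the orbit of $v$ with $(y_1,\dot y_1)(0)=(1,0)$ and $(y_2,\dot y_2)(0)=(0,1)$. In polar coordinates, the Jacobian of $\exp_x$ at $tv$ is $y_2(t)$. So there are no conjugate points precisely when no nontrivial solution $y$ has two zeros. Equivalently, the Lagrangian line spanned by $(y_2,\dot y_2)$ never returns to the vertical $\{y=0\}$. We assume this in the rest of this section and in the next.

For $T\ne0$, the function
\[
m_T(v)=-\frac{y_1(T)}{y_2(T)}
\]
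is then smooth on $SM$. It is the slope $\dot y/y$ at time $0$ of the solution that vanishes at time $T$. The following lemma is the classical construction of Hopf and Green \cite{Hopf,Green}; for thermostats see \cite{AD,EM}.

\begin{lemma}\label{green_lemma}
For $T>0$ the intervals $[m_T(v),m_{-T}(v)]$ are nonempty and decrease as $T$ increases. Let $[r^-(v),r^+(v)]$ be their intersection. The solution $y_1+ry_2$ has no zeros on $\R$ if and only if $r\in[r^-(v),r^+(v)]$. The set
\[
G=\{(v,r)\in SM\times\R: r^-(v)\le r\le r^+(v)\}
\]
is compact.
\end{lemma}

\begin{proof}
The Wronskian $y_1\dot y_2-\dot y_1y_2$ is positive, so $m_T$ is strictly increasing in $T$ on each half-line. We have
\[
(y_1+ry_2)(T)=y_2(T)(r-m_T),
\]
and $y_2(T)$ has the sign of $T$. For $T>0$, the solution with $r=m_T$ vanishes only at $T$, so it is positive at all negative times. Hence $m_T<m_{-T'}$ for all $T,T'>0$.

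The same identity shows that $y_1+ry_2>0$ on $\R$ exactly when $m_T<r<m_{-T}$ for all $T>0$. By strict monotonicity, this is equivalent to $r^-\le r\le r^+$. Finally, $G$ is the intersection of the compact sets $\{m_T\le r\le m_{-T}\}$.
\end{proof}

The functions $r^\pm$ are in general only semicontinuous, and it will be important to keep the whole interval between them. Define
\[
C(v)=\{\xi F+y(H+rV):\ \xi,y\in\R,\ r^-(v)\le r\le r^+(v)\}\subset T_vSM .
\]
By Lemma \ref{green_lemma}, a vector lies in $C(v)$ exactly when the corresponding function $y(t)$ either vanishes identically or has no zeros. Therefore
\begin{equation}\label{invariance}
d\varphi_t\,C(v)=C(\varphi_tv).
\end{equation}

\begin{definition}
A locally Lipschitz curve $c$ in $SM$ is {\it admissible} if $\dot c\in C(c)$ almost everywhere. It is {\it normalized} if, in addition, $\dot c=H+rV$ almost everywhere for some function $r$.
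\end{definition}

\begin{lemma}\label{curve_lemma}
For each $v\in SM$ there is a normalized curve $c:\R\to SM$ with $c(0)=v$.
\end{lemma}

\begin{proof}
For $j\in\mathbb N$, let $c_j$ be the integral curve of the smooth field $H+m_jV$ with $c_j(0)=v$. Since $m_1\le m_j\le m_{-1}$, these curves are uniformly Lipschitz. A subsequence converges locally uniformly to a Lipschitz curve $c$, and in local coordinates the derivatives converge weakly. Hence $\dot c=H+rV$ almost everywhere, for some function $r$.

Fix $T\in\mathbb N$. For $j\ge T$ we have $m_T\le m_j\le m_{-T}$. Passing to the limit gives
\[
\int_I m_T(c(s))\,ds\le\int_I r(s)\,ds\le\int_I m_{-T}(c(s))\,ds
\]
for every bounded interval $I$. Thus $m_T(c)\le r\le m_{-T}(c)$ almost everywhere. Now let $T\to\infty$.
\end{proof}

\section{Invariant Surfaces}\label{surfaces_section}

We now flow out normalized curves and glue the resulting strips together. The strategy of completing an invariant surface across its boundary orbits is modeled on the construction of branching foliations by Burago and Ivanov \cite{BI}. Here the continuous plane field of that construction is replaced by the set-valued field $C$.

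For a normalized curve $c$ on an open interval $I$, set
\[
\Sigma_c(t,s)=\varphi_t(c(s)),\qquad P_c=\pi\circ\Sigma_c,\qquad (t,s)\in\R\times I .
\]

\begin{lemma}\label{strip_lemma}
The map $P_c$ is locally a bi-Lipschitz homeomorphism onto an open set. Moreover, there is $\delta>0$, independent of $c$, with the following property. If $[-\delta,\delta]\subset I$, then $P_c$ maps $(-\delta,\delta)^2$ homeomorphically onto an open set containing the open ball of radius $\delta/2$ about $\pi c(0)$.
\end{lemma}

\begin{proof}
Write $w=\Sigma_c(t,s)$, viewed as a unit vector. Then $\partial_tP_c=w$. For each $t$ and almost every $s$ we have $\partial_sP_c=\xi w+y\,iw$, where $(\xi,y,z)$ solves \eqref{jacobi} with initial data $(0,1,r(s))$, and $(c(s),r(s))\in G$. By Lemma \ref{green_lemma} and the compactness of $G$, for each $T$ there is $L$ such that
\[
|\xi|\le L,\qquad L^{-1}\le y\le L\qquad\text{for }|t|\le T .
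\]

Fix $(t_0,s_0)$, put $w_0=\Sigma_c(t_0,s_0)$, and use normal coordinates at $\pi w_0$. For nearby points, integration along two segments parallel to the axes gives
\[
P_c(t',s')-P_c(t,s)=(t'-t)A+(s'-s)B .
\]
Here $A$ is close to $w_0$, and $B$ is close to a vector $\bar\xi w_0+\bar y\,iw_0$ with $|\bar\xi|\le L$ and $L^{-1}\le\bar y\le L$. Such pairs are uniformly independent, so $P_c$ is bi-Lipschitz near $(t_0,s_0)$. It is open by invariance of domain.

Near $(0,0)$ we have $\xi=O(t)$, $y=1+O(t)$ and $w-w_0=O(|t|+|s|)$, with constants independent of $c$. For a uniform $\delta$, the map $P_c$ therefore shrinks distances on $[-\delta,\delta]^2$ by at most a factor of two. The stated ball misses the image of the boundary of the square. So the image of the open square meets the ball in a nonempty, open and relatively closed subset, which is the whole ball.
\end{proof}

\begin{definition}\label{field_definition}
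A {\it field} is a connected, simply connected Hausdorff surface $S$ together with a continuous map $\sigma:S\to SM$ such that:
\begin{enumerate}
\item $p=\pi\circ\sigma$ is a local homeomorphism, which we use to give $S$ a smooth structure and a metric;
\item $\sigma$ is locally Lipschitz, and $\sigma\circ\beta$ is admissible for every locally Lipschitz curve $\beta$ in $S$;
\item the unit vector field $U$ on $S$ defined by $dp(U)=\sigma$ is complete.
\end{enumerate}
We write $\psi_t$ for the flow of $U$, and $U^\perp=iU$.
\end{definition}

Along an integral curve of $U$, the derivative of $\sigma$ lies in $C$ and projects to $\sigma$, so it equals $F$. Thus
\begin{equation}\label{equivariance}
\sigma\circ\psi_t=\varphi_t\circ\sigma .
\end{equation}
In the same way, $\sigma$ maps the integral curves of $U^\perp$ to normalized curves.

The surface $S$ is second countable by the Poincar\'e--Volterra theorem. It carries a nowhere vanishing vector field, so it is not a sphere, and hence it is a plane. We will use two standard consequences of Poincar\'e--Bendixson theory for locally Lipschitz vector fields without zeros in the plane (see \cite[Chapter VII]{Hartman}).

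\medskip\noindent
{\bf (P1)} Every maximal integral curve is a properly embedded line.

\medskip\noindent
{\bf (P2)} An integral curve meets an embedded transversal arc at most once.

\medskip\noindent
(A second intersection in (P2) would produce a closed disc that is invariant in one time direction, and such a disc contains a zero.)

\begin{lemma}\label{strip_field}
If $c$ is normalized on $I$, then $(\R\times I,\Sigma_c)$ is a field.
\end{lemma}

\begin{proof}
Lemma \ref{strip_lemma} gives (1) and the Lipschitz property of $\Sigma_c$. The flow of $U$ is translation in $t$, which gives (3).

By the same lemma, a locally Lipschitz curve has locally Lipschitz coordinates $(t(u),s(u))$. The derivative $s'$ vanishes almost everywhere on the preimage of a null set. Hence, for almost every $u$, the vector $(c\circ s)'(u)$ is either zero or equal to $s'(u)\dot c(s(u))$ with $\dot c(s(u))\in C$. The derivative of $\varphi_{t(u)}(c(s(u)))$ is
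\[
t'(u)F+d\varphi_{t(u)}\big((c\circ s)'(u)\big),
\]
and this lies in $C$ by \eqref{invariance}.
\end{proof}

\begin{lemma}\label{extension_lemma}
If $U^\perp$ is not complete, then $(S,\sigma)$ is a proper open subset of a larger field.
\end{lemma}

\begin{proof}
Let $\beta$ be a maximal integral curve of $U^\perp$ with a finite endpoint. We treat a right endpoint, which we place at $0$; the other case is symmetric. As $s\to0^-$, the point $\beta(s)$ leaves every compact subset of $S$.

The curve $c=\sigma\circ\beta$ is normalized, and so it is Lipschitz and has a limit at $0$. By Lemma \ref{curve_lemma} it extends to a normalized curve on some interval $(-\epsilon,\epsilon)$. Define
\[
\iota:\R\times(-\epsilon,0)\to S,\qquad \iota(t,s)=\psi_t(\beta(s)).
\]
By \eqref{equivariance} we have $\sigma\circ\iota=\Sigma_c$, so $\iota$ is a local homeomorphism. By (P1), applied to $U$ and $U^\perp$, and by (P2), it is injective.

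Glue the strip $\R\times(-\epsilon,\epsilon)$ to $S$ along the open embedding $\iota$, and call the result $S'$. To see that $S'$ is Hausdorff, we must check that the graph of $\iota$ is closed in the product of the strip and $S$. The only way this could fail is through a sequence $(t_j,s_j)\to(t,0)$ for which $\iota(t_j,s_j)$ converges in $S$. But then
\[
\beta(s_j)=\psi_{-t_j}\big(\iota(t_j,s_j)\big)
\]
would converge in $S$, which is impossible.

The two pieces are simply connected and have connected intersection, so $S'$ is simply connected. The maps $\sigma$ and $\Sigma_c$ agree on the overlap. Conditions (1) and (2) are local, and (3) holds because the flow is complete on each piece. Hence $S'$ is a field.
\end{proof}

\section{Application to Thermostats on Surfaces}\label{application_section}

\subsection{Global Fields}

\begin{lemma}\label{global_lemma}
Suppose there are no conjugate points. For each $v\in SM$ there is a field $(S,\sigma)$ with $v\in\sigma(S)$ for which $p:S\to M$ is the universal covering.
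\end{lemma}

\begin{proof}
Lemmas \ref{curve_lemma} and \ref{strip_field} provide a field through $v$. Order the fields that extend it by open inclusion. Each has the cardinality of the continuum, so we may take their underlying sets inside one fixed set of larger cardinality. The union of a chain is Hausdorff, connected and simply connected, and it satisfies (1)--(3). By Zorn's lemma there is a maximal field $(S,\sigma)$. By Lemma \ref{extension_lemma}, its vector field $U^\perp$ is complete.

Given $b\in S$, let $\beta:\R\to S$ be the integral curve of $U^\perp$ with $\beta(0)=b$. Put $c=\sigma\circ\beta$ and $\iota(t,s)=\psi_t(\beta(s))$, so that $p\circ\iota=P_c$. By Lemma \ref{strip_lemma}, the map $\iota\circ P_c^{-1}$ is a continuous section of $p$, through $b$, over the ball of radius $\delta/2$ about $p(b)$.

Since $S$ is Hausdorff, two sections over a connected set that agree at one point agree everywhere. Every ball of radius $\delta/4$ is therefore evenly covered. Thus $p$ is a covering, and $S$ is simply connected.
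\end{proof}

\subsection{Winding Around a Bigon}

\begin{lemma}\label{bigon_lemma}
Suppose there are no conjugate points, and let $\gamma_1,\gamma_2$ be orbits in $\tilde M$ with $\gamma_1(0)=\gamma_2(0)$ and $\dot\gamma_1(0)\ne\dot\gamma_2(0)$. Then $\gamma_1(t_1)\ne\gamma_2(t_2)$ for all $t_1,t_2>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{global_lemma} and (P1), both orbits are properly embedded lines in the plane $\tilde M$. Choose a field on $\tilde M$ for which $\gamma_1$ is an integral curve of $U$. If $\dot\gamma_2$ were equal to $U$ at some time, then by \eqref{equivariance} this would hold at time $0$, contrary to assumption. So the angle from $U$ to $\dot\gamma_2(t)$ is a continuous function
\[
\theta:\R\to(0,2\pi).
\]

Suppose that $\gamma_1(t_1)=\gamma_2(t_2)$ with $t_1,t_2>0$. Let $t'$ be the last time in $[0,t_2]$ at which $\gamma_2$ lies on $\gamma_1((-\infty,0])$. Then $t'<t_2$. Further intersections with $\gamma_1$ cannot accumulate at $t'$ from above. Indeed, they would lie on $\gamma_1((0,\infty))$, which would force $\gamma_2(t')=\gamma_1(0)$ and $\dot\gamma_2(t')=\dot\gamma_1(0)$. Let $t''\in(t',t_2]$ be the next intersection time. We have
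\[
\gamma_2(t')=\gamma_1(s'),\qquad \gamma_2(t'')=\gamma_1(s''),\qquad s'\le0<s''.
\]

The arc $\gamma_2((t',t''))$ lies on one side of the line $\gamma_1$. Reversing the orientation if necessary, we take this to be the left side. Then
\[
\theta(t')\in(0,\pi],\qquad \theta(t'')\in[\pi,2\pi).
\]
The arcs $\gamma_1([s',s''])$ and $\gamma_2([t',t''])$ bound a disc, also on the left of $\gamma_1$. We traverse its boundary counterclockwise and measure the rotation of the tangent relative to $U$. There are four contributions:
\begin{itemize}
\item $0$ along $\gamma_1$;
\item the exterior angle $\theta(t'')-\pi\in[0,\pi)$ at $\gamma_1(s'')$;
\item $\theta(t')-\theta(t'')$ along the reversed arc of $\gamma_2$;
\item the exterior angle $\pi-\theta(t')\in[0,\pi)$ at $\gamma_1(s')$.
\end{itemize}
Their sum is $0$. But $U$ has no zeros in the disc, so the theorem of turning tangents says that the sum is $2\pi$. This is a contradiction.
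\end{proof}

\subsection{Proof of Theorem \ref{surface_theorem}}

Assume that there are no conjugate points. Lemma \ref{global_lemma} shows that $\tilde M$ is a plane and provides the required vector fields. Each orbit is injective by (P1). Together with Lemma \ref{bigon_lemma}, this shows that $\exp_x$ is injective on $T_x\tilde M$.

Conversely, suppose there is a conjugate point. Then $y_2$ has a positive zero along some orbit, and this zero is simple. The Jacobian of the corresponding map $\exp_x$ therefore takes both signs on the connected set $T_x\tilde M\setminus\{0\}$. An injective continuous map between connected oriented surfaces either preserves orientation everywhere or reverses it everywhere. So $\exp_x$ is not injective.

The assertion about connections follows from Lemma \ref{connection_lemma}. \qed

\section{Weyl Connections of Nonpositive Curvature}\label{weyl_section}

We return to general $n$. Given $g$ and $E$, put $\omega=g(E,\cdot)$. The associated Weyl connection is
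\[
\hat\nabla_YZ=\nabla_YZ+\omega(Y)Z+\omega(Z)Y-g(Y,Z)E .
\]
It is torsion-free and satisfies $\hat\nabla g=-2\omega\otimes g$. The thermostat assigned to it by Lemma \ref{connection_lemma} is \eqref{gaussian}. If $Y_1,Y_2$ is an orthonormal basis of $\Pi$, its curvature tensor satisfies
\[
g(\hat R(Y_1,Y_2)Y_2,Y_1)=K(\Pi)-\sum_{j=1}^2\Big(g(\nabla_{Y_j}E,Y_j)-\omega(Y_j)^2+\tfrac12|E|^2\Big)=\hat K(\Pi),
\]
which is \eqref{weyl_curvature}; see \cite{W1,W2}. The next lemma is the usual convexity argument, which was carried over to Weyl connections in those papers.

\begin{lemma}\label{convexity_lemma}
If $\hat K\le0$, then $\hat\nabla$ has no conjugate points.
\end{lemma}

\begin{proof}
Let $\gamma$ be a nonconstant geodesic of $\hat\nabla$, affinely parametrized. The metric
\[
\hat g=\exp\Big(2\int_0^t\omega(\dot\gamma)\Big)\,g
\]
is parallel along $\gamma$. So the splitting into $\R\dot\gamma$ and its orthogonal complement is parallel too. For a Jacobi field $J$ with orthogonal part $J^\perp$,
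\[
\frac{d^2}{dt^2}\hat g(J^\perp,J^\perp)
=2\hat g(\hat\nabla_tJ^\perp,\hat\nabla_tJ^\perp)-2\hat g(\hat R(J^\perp,\dot\gamma)\dot\gamma,J^\perp)\ge0 .
\]
If $J$ vanishes at two times, then $J^\perp$ vanishes between them. On that interval $J=u\dot\gamma$ with $\ddot u=0$, so $J=0$.
\end{proof}

We construct $(g,E)$ by closing the cusps one at a time. The warped products below are those of the $2\pi$-theorem of Gromov and Thurston (see \cite{BH}) and of Schroeder's cusp closing theorem \cite{Schroeder}. Those theorems require long filling curves. We turn on a field $E$ orthogonal to the filling curve, and this removes every restriction on its length.

\subsection{The Cusp}

A cusp is isometric to $[0,\infty)\times T$ with metric $dx^2+e^{-2x}g_T$, where $T=\R^{n-1}/\Lambda$ is a flat torus. A Dehn filling is specified by a primitive vector $\mu\in\Lambda$. It replaces the end of the cusp by $D^2\times T^{n-2}$, with $\partial D^2$ attached in the class $\mu$. Since $n\ge3$, we can choose a parallel unit field $Z$ on $T$ orthogonal to $\mu$.

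For functions $w(x)>0$ and $a(x)\ge0$, consider
\[
g=dx^2+w(x)^2g_T,\qquad e=Z/w,\qquad E=a(x)e,\qquad k=-w'/w .
\]
Given a plane $\Pi$, let $Q$ denote the orthogonal projection onto $\Pi^\perp$, and set
\[
\alpha=|Q\partial_x|,\qquad \beta=|Qe| .
\]

\begin{lemma}\label{cusp_lemma}
We have
\begin{equation}\label{cusp_estimate}
\hat K(\Pi)\le-\frac{w''}{w}(1-\alpha^2)-k^2\alpha^2-a^2\beta^2+|a'+ak|\,\alpha\beta .
\end{equation}
\end{lemma}

\begin{proof}
The first two terms on the right are the sectional curvature of a warped product with flat fiber. The third is $-|E^\perp|^2$.

For the divergence, note that $\nabla_{\partial_x}e=0$, and that $\nabla_Ye=k\,g(Y,e)\partial_x$ for $Y$ tangent to $T$. Hence, for every $Y$,
\[
g(\nabla_YE,Y)=(a'+ak)\,g(Y,\partial_x)\,g(Y,e).
\]
Sum over an orthonormal basis of $\Pi$. Since $\partial_x$ and $e$ are orthogonal, the result is
\[
\dv_\Pi E=-(a'+ak)\,g(Q\partial_x,Qe),
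\]
which is at most $|a'+ak|\alpha\beta$ in absolute value.
\end{proof}

On $[0,2]$ we keep $w=e^{-x}$. We let $a$ increase smoothly from $0$ to $\frac12$, constant near both endpoints, with $0\le a'\le\frac12$. Here $k=1$ and $w''/w=1$, so \eqref{cusp_estimate} gives
\[
\hat K\le-1+a'+a\le0 .
\]

On $[2,3]$ we keep $a=\frac12$. We continue $w$ as a smooth positive convex function that equals a constant $w_0$ near $x=3$. Then \eqref{cusp_estimate} gives
\[
\hat K\le-k^2\alpha^2-a^2\beta^2+|k\alpha|\,|a\beta|\le0 .
\]
Near $x=3$ the metric is a flat product, and $E=e/2$ is parallel.

\subsection{The Cap}

Let $2\pi\rho=w_0|\mu|$ be the length of the filling curve at $x=3$.

\begin{lemma}\label{disc_lemma}
There is a rotationally symmetric metric on the disc $D^2$ with Gaussian curvature at most $\frac14$ that is a flat cylinder of circumference $2\pi\rho$ near the boundary.
\end{lemma}

\begin{proof}
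Take $R>\max\{\rho,2\}$ and put $r_0=R\arcsin(\rho/R)$. Define
\[
u_0(r)=\begin{cases}\rho,&0\le r\le r_0,\\ R\sin(r/R),&r_0\le r\le\pi R.\end{cases}
\]
The derivative of $u_0$ jumps upward at $r_0$. So, near $r_0$, the distribution $u_0''+u_0/4$ is bounded below by a positive constant.

Replace $u_0$ near $r_0$ by its mollification, patched in with a fixed cutoff. If the mollification scale is small, we obtain a smooth function $u$, positive on $[0,\pi R)$, with $u''+u/4\ge0$. The metric $dr^2+u(r)^2d\vartheta^2$ closes up smoothly at $r=\pi R$, and its curvature is $-u''/u\le\frac14$.
\end{proof}

With the metric $w_0^2g_T$, the cover $\R^{n-1}/\Z\mu$ of $T$ is the Riemannian product $\partial D^2\times\R^{n-2}$, and $e$ is tangent to the second factor. The deck group $\Lambda/\Z\mu$ acts by rotations of the circle and translations of $\R^{n-2}$. This action extends isometrically to $D^2\times\R^{n-2}$. The quotient is diffeomorphic to $D^2\times T^{n-2}$, and attaching it at $x=3$ performs the prescribed filling. The metric extends smoothly, and so does the parallel field $E=e/2$.

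To estimate the curvature on the cap, let $\mathcal J$ be the factor by which orthogonal projection onto $TD^2$ multiplies area in $\Pi$. Since the metric is locally a product with a flat factor,
\[
K(\Pi)=K_{D^2}\,\mathcal J^2\le\tfrac14\mathcal J^2 .
\]
We have $TD^2\subset e^\perp$, and projection onto $e^\perp$ multiplies area in $\Pi$ by $\beta=|Qe|$. Hence $\mathcal J\le\beta$. As $E$ is parallel, we conclude that
\[
\hat K(\Pi)\le\tfrac14\beta^2-\tfrac14\beta^2=0 .
\]

\subsection{Proof of Theorem \ref{weyl_theorem}}

Carry out this construction in each of the disjoint cusps. On the remaining compact part, keep the hyperbolic metric and put $E=0$. This gives smooth $g$ and $E$ on $M$ with $\hat K\le0$.

By Lemmas \ref{convexity_lemma} and \ref{connection_lemma}, the thermostat \eqref{gaussian} has no conjugate points. Now apply Lemma \ref{connection_lemma} with $\mathcal B(v,v)=|v|^2E-g(E,v)v$, for which $h\equiv0$. This gives the complete torsion-free connection.

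For the last assertion we use two published results. First, every closed connected $3$-manifold contains a null-homotopic knot whose complement has a complete hyperbolic metric of finite volume. This follows from the theorem of Myers \cite{Myers} and Thurston's hyperbolization theorem \cite{Thurston}. A null-homotopic knot has a solid torus as its neighborhood, so the manifold is a Dehn filling of a torus cusp. Second, there is a complete hyperbolic $4$-manifold of finite volume with five torus cusps, one of whose Dehn fillings is homeomorphic to $S^4$ \cite{I1}, and in fact diffeomorphic to $S^4$ \cite{I2}. \qed

\section{Equations with a Killing Field}\label{killing_section}

Let $N$ be a nowhere vanishing Killing field. Dividing the metric by $|N|^2$ keeps $N$ Killing, so we may assume that $|N|=1$. Write $\chi_z$ for its flow, and set
\[
\eta=g(N,\cdot),\qquad \Phi Y=\nabla_YN .
\]
The tensor $\Phi$ is skew-symmetric, and $\Phi N=0$. For a constant $a>0$ we consider
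\begin{equation}\label{killing_equation}
\nabla_{\dot\gamma}\dot\gamma=2\eta(\dot\gamma)\Phi\dot\gamma+a\big(|\dot\gamma|^2N-\eta(\dot\gamma)\dot\gamma\big).
\end{equation}
The right side is quadratic in $\dot\gamma$ and orthogonal to it. By Lemma \ref{connection_lemma}, this is the geodesic equation of a complete torsion-free connection.

When $N$ is parallel, the first term vanishes and \eqref{killing_equation} is the Gaussian thermostat of the product examples in \cite{TW}. In general, the first term cancels the twisting of $N$, so that the product computation remains valid.

Let $\exp^g$ denote the Riemannian exponential map, and define
\[
\Psi_x:N_x^\perp\times\R\to M,\qquad \Psi_x(y,z)=\chi_z(\exp^g_xy).
\]

\begin{lemma}\label{factorization_lemma}
The exponential map of \eqref{killing_equation} at $x$ equals $\Psi_x\circ\mathcal E_x$, where $\mathcal E_x$ is a diffeomorphism from $T_xM$ onto the cylinder
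\[
\{(y,z)\in N_x^\perp\times\R:\ |y|<\pi/a\}.
\]
\end{lemma}

\begin{proof}
Write the initial velocity as $v=\ell(\cos\phi\,N_x+\sin\phi\,u)$, with $\ell\ge0$, $\phi\in[0,\pi]$, and $u\in N_x^\perp$ a unit vector. The Riemannian geodesic with initial velocity $u$ stays orthogonal to $N$. Along the map $(s,z)\mapsto\Psi_x(su,z)$, the coordinate fields $Y=\partial_s$ and $N=\partial_z$ are therefore orthonormal, and
\[
\nabla_YY=0,\qquad \nabla_NN=0,\qquad \nabla_YN=\nabla_NY=\Phi Y .
\]
For $\gamma(t)=\Psi_x(s(t)u,z(t))$ this gives
\[
\nabla_{\dot\gamma}\dot\gamma=\ddot sY+\ddot zN+2\eta(\dot\gamma)\Phi\dot\gamma .
\]
So $\gamma$ solves \eqref{killing_equation} whenever
\[
\ddot s=-a\dot z\dot s,\qquad \ddot z=a\dot s^2 .
\]

With $s(0)=z(0)=0$, this system integrates once to $\dot z+i\dot s=\ell e^{i(\phi-as)}$. Hence $\zeta=e^{a(z+is)}$ satisfies $\dot\zeta=a\ell e^{i\phi}|\zeta|$ and $\zeta(0)=1$. The solution is
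\[
\zeta(t)=1+\big(\sinh(a\ell t)+\cos\phi\,(\cosh(a\ell t)-1)\big)e^{i\phi},
\]
as one checks using $|\zeta(t)|=\cosh(a\ell t)+\cos\phi\,\sinh(a\ell t)$.

Accordingly, define
\[
\mathcal A(v)=N_x+\Big(\frac{\sinh a|v|}{|v|}+\eta(v)\,\frac{\cosh a|v|-1}{|v|^2}\Big)v .
\]
This map is smooth on $T_xM$, and $d\mathcal A(0)=a\,\mathrm{Id}$. The map $\mathcal A-N_x$ preserves each ray from the origin, and its radial derivative is $a(\cosh a\ell+\cos\phi\,\sinh a\ell)>0$. As $\ell\to\infty$, its length tends to $\infty$ if $\phi<\pi$, and to $1$ if $\phi=\pi$. Thus $\mathcal A$ is a diffeomorphism from $T_xM$ onto
\[
\Omega=T_xM\setminus\{-\tau N_x:\tau\ge0\}.
\]

The polar coordinate map
\[
\mathcal P(y,z)=e^{az}\Big(\cos(a|y|)N_x+\frac{\sin(a|y|)}{|y|}\,y\Big)
\]
is a diffeomorphism from the cylinder onto the same set $\Omega$. The formula for $\zeta(1)$ says that $\mathcal P(s(1)u,z(1))=\mathcal A(v)$. So we may take $\mathcal E_x=\mathcal P^{-1}\circ\mathcal A$.
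\end{proof}

\begin{proof}[Proof of Theorem \ref{killing_theorem}]
The differential of $\Psi_x$ at $(0,0)$ is invertible, and $\Psi_x(y,z)=\chi_z\Psi_x(y,0)$. By compactness of $M$ there is $r_*>0$ such that, for every $x$, the map $\Psi_x$ is a local diffeomorphism on $\{|y|<r_*\}$. Take $a\ge\pi/r_*$ and apply Lemma \ref{factorization_lemma}.

The Hopf field is a nowhere vanishing Killing field on each odd-dimensional sphere, and on each Riemannian product $S^3\times B$.
\end{proof}

\section{Applications}\label{applications_section}

\subsection{Example 1.}
Let $M$ be a flat two-torus and $N$ a parallel unit field, so that \eqref{killing_equation} is the Gaussian thermostat with constant field $E=aN$. On $\tilde M=\R^2$ the map $\Psi_x$ is an isometry. By Lemma \ref{factorization_lemma}, there are no conjugate points, and $\exp_x$ is a diffeomorphism onto a strip of width $2\pi/a$. So the exponential maps in Theorem \ref{surface_theorem} need not be surjective.

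\subsection{Example 2.}
Let $M=S^{2m+1}\subset\mathbb C^{m+1}$ with $m\ge1$ and $N_x=ix$. Then
\[
\Psi_x(y,z)=e^{iz}\Big(\cos|y|\,x+\frac{\sin|y|}{|y|}\,y\Big),
\]
which is a local diffeomorphism for $|y|<\pi/2$. Thus \eqref{killing_equation} has no conjugate points when $a\ge2$. Its exponential map at $x$ is the universal covering of the open tube of radius $\pi/a$ about the Hopf circle through $x$. On this simply connected manifold the exponential map is therefore neither injective nor surjective.

\subsection{Example 3.}
The complement of the figure-eight knot is hyperbolic, and filling along the meridian returns $S^3$. Section \ref{weyl_section} thus produces a Weyl connection with $\hat K\le0$ on $S^3$. Outside a solid torus it is the Levi-Civita connection of the hyperbolic metric.

\subsection{Proof of Corollary \ref{classification}}
By Lemma \ref{connection_lemma}, it suffices to prove nonexistence for thermostats and existence for complete torsion-free connections.

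Theorem \ref{surface_theorem} excludes $S^2$ and $\R P^2$. Every other closed surface has a flat or a hyperbolic metric. Theorem \ref{weyl_theorem} covers all closed $3$-manifolds. This proves (i).

For (ii), the only closed simply connected surface is $S^2$. In dimensions three and four we take $S^3$ and $S^4$, by Theorem \ref{weyl_theorem}. For $n\ge5$ we take $S^3\times S^{n-3}$, by Theorem \ref{killing_theorem}. \qed

\end{document}
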